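# DEGREE AND HOLOMORPHIC EXTENSIONS WITHOUT PSEUDOCONVEXITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Let $D\subset\mathbb C^N$, $N\ge2$, be a bounded domain which is the interior of its closure, and let $\Phi\colon bD\to\mathbb C^N$ be continuous. Assume that near at least one boundary point either $bD$ is a continuous graph or $\Phi$ is Hölder continuous. We show that $\Phi$ extends holomorphically through $D$ exactly when $\Phi+P$ has nonnegative degree for all polynomial maps $P$ such that $\Phi+P$ has no zero on $bD$. The assumption that $D$ is the interior of its closure is necessary.

## 1. Introduction

Let $D\subset\mathbb C^N$ be a bounded open set. A continuous map $\Psi\colon bD\to\mathbb C^N\setminus\{0\}$ has a Brouwer degree $\deg\Psi$, the signed number of zeros in $D$ of a generic continuous extension [D]. The degree is invariant under homotopies without zeros on $bD$. In particular it is unchanged by small perturbations and by composition with an invertible $\mathbb C$-linear map.

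A map on $bD$ *extends holomorphically through* $D$ if it has a continuous extension to $\overline D$ which is holomorphic on $D$. Holomorphic maps preserve orientation at their regular points, so such a map $\Phi\colon bD\to\mathbb C^N$ satisfies
$$\deg(\Phi+P)\ge0\quad\text{for every polynomial map }P\colon\mathbb C^N\to\mathbb C^N\text{ with }\Phi+P\ne0\text{ on }bD.\tag{1.1}$$

The study of the converse goes back to the work of Alexander and Wermer on linking numbers [AW1], and to Stout [S], whose test maps depend holomorphically on both $z$ and the boundary function. For $N\ge2$, Globevnik [G3] proved that (1.1) implies extendibility when $D$ is convex. He also treated domains with $\mathcal C^2$ boundary whose closure has a Stein neighbourhood basis, but there he had to test with all maps holomorphic near $\overline D$. We show that polynomials suffice without convexity, pseudoconvexity or smoothness.

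## 2. The main results

We say that $bD$ is a *continuous graph* near $p\in bD$ if there are a neighbourhood $W$ of $p$, a unit vector $e$ and a continuous real function $\rho$ on $\mathbb C^N$ such that
$$\rho(z+se)=\rho(z)+s\quad(s\in\mathbb R),\qquad D\cap W=\{z\in W:\rho(z)<0\}.$$

**THEOREM 2.1** *Let $D\subset\mathbb C^N$, $N\ge2$, be a bounded domain with $D=\operatorname{Int}\overline D$, and let $\Phi\colon bD\to\mathbb C^N$ be continuous. Suppose that there is a point $p\in bD$ near which*

*(a) $bD$ is a continuous graph, or*

*(b) $\Phi$ is Hölder continuous with some positive exponent.*

*Then $\Phi$ extends holomorphically through $D$ if and only if (1.1) holds.*

**THEOREM 2.2** *Let $D\subset\mathbb C^N$, $N\ge2$, be any bounded domain. Condition (1.1) characterizes the extendible maps among the Hölder continuous maps $bD\to\mathbb C^N$ if and only if $D=\operatorname{Int}\overline D$. If $bD$ is a continuous graph near some point, the same is true with "continuous" in place of "Hölder continuous".*

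Theorem 2.1 applies to all continuous maps on every bounded domain with continuous boundary, so it contains both main theorems of [G3]. The boundary need not be connected. We know of no earlier improvement of those theorems for $N\ge2$. The related results in the plane [G1], [G2], [G4], [G5] assume that $D$ or $\overline D$ is finitely connected.

The proof in [G3] uses transverse complex lines and the Morera theorem of [GS], which are not available for our boundaries. We work instead on algebraic curves that join a given point of $D$ to a neighbourhood of $p$.

## 3. The degree of a special map

Let $\varphi\colon bD\to\mathbb C$ be continuous and put $M=\max|\varphi|$. Consider the condition
$$\deg(\varphi+p_1,p_2,\dots,p_N)\ge0\quad\text{for all polynomials }p_j\text{ for which this map has no zero on }bD.\tag{3.1}$$

If $\Phi$ satisfies (1.1), then each of its components satisfies (3.1). The argument is from [G3]. For large $T$ the map $(\Phi_1+p_1,\ p_2+\Phi_2/T,\dots,\ p_N+\Phi_N/T)$ is close to $(\Phi_1+p_1,p_2,\dots,p_N)$, and multiplying its last $N-1$ components by $T$ gives a map $\Phi+P$. The other components are handled by permuting.

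The next observation shows that, for $N\geq2$, these linear tests already contain nonlinear ones.

**PROPOSITION 3.1** *Assume (3.1). Let $H=(h_2,\dots,h_N)\colon\mathbb C^N\to\mathbb C^{N-1}$ be a polynomial map and let $Q$ be a polynomial on $\mathbb C^{N+1}$. If $z\mapsto(Q(z,\varphi(z)),H(z))$ has no zero on $bD$, then its degree is nonnegative.*

**Proof.** For small $\delta>0$ the map $(Q(z,\varphi),h_2-\delta\varphi,h_3,\dots,h_N)$ has no zero on $bD$ and has the same degree. An invertible $\mathbb C$-linear map takes it to $\Psi_0$, where
$$\Psi_s=\Bigl(\varphi-h_2/\delta,\ Q\bigl(z,(1-s)\varphi+sh_2/\delta\bigr),\ h_3,\dots,h_N\Bigr)\qquad(0\le s\le1).$$
Wherever the first component vanishes, $\Psi_s=\Psi_0$. So no $\Psi_s$ has a zero on $bD$. Finally, $\Psi_1$ has the form considered in (3.1). ∎

By a *curve* we mean a nonempty set $A=H^{-1}(0)$, where $H\colon\mathbb C^N\to\mathbb C^{N-1}$ is a polynomial map with regular value $0$. Fix a curve $A$ meeting $D$ and put
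$$K=A\cap\overline D,\qquad E=A\cap bD,\qquad\Gamma=\{(z,\varphi(z)):z\in E\}.$$

For each $a\in A$ there is a polynomial $g_a$ whose restriction to $A$ has a simple zero at $a$ and no other zero on $K$. Indeed, Weierstrass' theorem on open Riemann surfaces gives a holomorphic function on $A$ whose only zero is a simple one at $a$. Extend it to an entire function [GR], approximate by a polynomial, and subtract the value at $a$.

Let $\mathcal A$ be the closure in $C(\Gamma)$ of the functions $Q(z,w)/q(z)$, where $Q,q$ are polynomials and $q$ has no zero on $K$. A character of $\mathcal A$ is determined by its values $(z,w)$ on the coordinate functions. We have $z\in A$ because $H=0$ on $\Gamma$. Moreover $z\in K$, since otherwise $g_z$ would be invertible in $\mathcal A$. So the maximal ideal space of $\mathcal A$ is a compact set $X$ with
$$\Gamma\subset X\subset K\times\{|w|\le M\}.$$
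Write $X_z=\{w:(z,w)\in X\}$ and $X_U=X\cap(U\times\mathbb C)$. The use of hulls of graphs in problems of this kind comes from [AW1] and [S].

**PROPOSITION 3.2** *If (3.1) holds, then $X_a\ne\emptyset$ for every $a\in A\cap D$.*

**Proof.** Otherwise $g=g_a$ has no zero on $X$, so it is invertible in $\mathcal A$. Then there are $Q,q$ as above with $\operatorname{Re}\bigl(Q(z,\varphi)g/q\bigr)>0$ on $E$. The functions
$$(1-s)Q(z,\varphi)+sq\bar g\qquad(0\le s\le1)$$
have no zero on $E$, because their products with $g/q$ have positive real part. Hence $\deg(Q(z,\varphi),H)=\deg(q\bar g,H)$.

The only zero of $(q\bar g,H)$ in $\overline D$ is $a$. In the local holomorphic coordinates $(g,H)$ its derivative there is $(x_1,x')\mapsto(q(a)\bar x_1,x')$. So the degree is $-1$, contrary to Proposition 3.1. ∎

## 4. Extension along a curve

In this section and the next, $D$ is as in Theorem 2.1 and $\varphi$ satisfies (3.1). We fix an open ball $W$ about $p$ in which either (a) holds or $\varphi$ is Hölder continuous. The unit disc is denoted by $\Delta$.

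We use the following classical facts [AG], [Ra], [T]. "Quasi every" means "outside a polar set".

**(P1)** A set $S$ is *non-thin* at $\zeta\in\overline S\setminus S$ if $u(\zeta)=\limsup_{S\ni z\to\zeta}u(z)$ for all $u$ subharmonic near $\zeta$. A connected set is non-thin at every such point.

**(P2)** A closed polar set has zero length, does not disconnect a domain, and is removable for bounded subharmonic functions.

**(P3)** Let $\Omega$ be a relatively compact domain in a curve and let $\pi\colon\Delta\to\Omega$ be its universal covering. The radial limits $\pi^*$ exist and lie in $b\Omega$ almost everywhere, and $\pi^*$ carries normalized arc length to harmonic measure. Polar sets have harmonic measure zero, while nonpolar relatively open subsets of $b\Omega$ have positive harmonic measure. The integral of a continuous function against harmonic measure tends to that function at quasi every boundary point.

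**(P4)** Let $R_S$ be the balayage of $1$ onto a subset $S$ of a disc. It is superharmonic, increases with $S$, and equals $1$ at quasi every point of $S$. If $S$ is thin at $\zeta\notin S$, then $R_{S\cap B}(\zeta)<1$ for all small neighbourhoods $B$ of $\zeta$.

Call a curve $A$ *clean* if every point of $A\cap bD$ is a limit of points of $A\setminus\overline D$. In case (b), *admissible* means clean. In case (a), it means that $A$ is clean and that $A\setminus\overline D$ is non-thin in $A$ at quasi every point of $A\cap bD\cap W$.

**LEMMA 4.1** *For every curve $A$, the translate $A+v$ is admissible for a dense set of $v\in\mathbb C^N$.*

**Proof.** Let $B$ be a ball with rational centre and radius, and let $B'$ be the concentric ball of twice the radius. The set $C_B$ of those $v$ for which $A+v$ meets $\overline B\cap bD$ is closed. The set $O_B$ of those $v$ for which $A+v$ meets $B'\setminus\overline D$ is open. Since $D=\operatorname{Int}\overline D$, we have $C_B\subset\overline{O_B}$, so $C_B\setminus O_B$ is nowhere dense. Off the union of these countably many sets, $A+v$ is clean. This settles case (b).

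In case (a), the Kuratowski–Ulam theorem gives a dense set of $v$ such that $A+v+se$ is clean for a residual set of real $s$. It therefore suffices to show, on any curve, that for all but countably many $t$ the set $\{\rho>t\}$ is non-thin at quasi every point of $\{\rho=t\}$.

We may work in one coordinate disc $U$. Let $B$ run through the rational discs in $U$. The functions $t\mapsto\int_UR_{B\cap\{\rho>t\}}$ are monotone, so all but countably many $t$ are points of continuity of all of them. For such $t$,
$$R_{B\cap\{\rho>t\}}=R_{B\cap\{\rho\ge t\}}$$
almost everywhere, hence everywhere. The right side equals $1$ at quasi every point of $B\cap\{\rho=t\}$. The claim now follows from the last statement in (P4). ∎

The next lemma is a variant of Wermer's subharmonicity theorem [W]. It rests on Rossi's local maximum modulus principle [AW2], which we use in this form: if a closed ball $\overline B$ centred at $x_0\in X$ misses $\Gamma$, then $X\cap bB\neq\emptyset$ and $|f(x_0)|\le\max_{X\cap bB}|f|$ for every polynomial $f$.

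**LEMMA 4.2** *Let $U\subset A$ be a coordinate disc, let $c\in\mathbb R$, and let $u\colon X_U\to[-\infty,\infty)$ be continuous. Suppose that every point at which $u>c$ lies outside $\Gamma$, and that near such a point $u$ is the real part of a holomorphic function of $(z,w)$. Then*
$$\hat u(z)=\max\bigl(\{c\}\cup\{u(z,w):w\in X_z\}\bigr)$$
*is subharmonic on $U$.*

**Proof.** The function $\hat u$ is upper semicontinuous because $X$ is compact. If it is not subharmonic, there are a closed disc $V\subset U$ and a harmonic polynomial $h$ with $\hat u\le h$ on $bV$ and $\hat u>h$ somewhere in $V$. Note that $h\ge c$ on $V$.

For small $\eta>0$, the function $u-h+\eta|x|^2$, where $x=(z,w)$, attains its maximum over $X_V$ at a point $x_0$ where $u>h$. Thus $x_0$ lies over the interior of $V$ and $u(x_0)>c$. Since $|x|^2-|x-x_0|^2$ is affine, there is a function $f$ holomorphic near $x_0$ such that
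$$\operatorname{Re}f(x)\le\operatorname{Re}f(x_0)-\eta|x-x_0|^2\qquad(x\in X\text{ near }x_0).$$
A Taylor polynomial of $e^f$ of high degree then violates Rossi's principle. ∎

**PROPOSITION 4.3** *Let $A$ be an admissible curve and let $\Omega$ be a component of $A\cap D$. Suppose that a connected open set $U_0\subset A\cap W$ meets both $\Omega$ and $A\setminus\overline D$. Then there is a holomorphic function $F$ on $\Omega$, with $|F|\le M$, which tends to $\varphi(\zeta)$ at quasi every $\zeta\in b\Omega$.*

**Proof.** *Step 1: $X_\zeta=\{\varphi(\zeta)\}$ for quasi every $\zeta\in E\cap W$.*

In case (a), let $A\setminus K$ be non-thin at $\zeta$. Given $\varepsilon>0$, choose a disc $U\ni\zeta$ with $|\varphi-\varphi(\zeta)|<\varepsilon$ on $E\cap U$. Apply Lemma 4.2 to $u=\log|w-\varphi(\zeta)|$ with $c=\log\varepsilon$. Since $\hat u=c$ on $U\setminus K$, we get $\hat u(\zeta)=c$. Now let $\varepsilon\to0$.

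In case (b), identify a small disc about $\zeta$ with $\Delta$, so that $\zeta=0$. There are an integer $k\geq1$ and $C>0$ such that $|\varphi(z)-\varphi(z')|^k\le C|z-z'|$ on $E\cap\Delta$. Let $y\notin K$, $|y|<1/4$, and let $y'$ be a point of $E\cap\Delta$ nearest to $y$. Then $|z-y'|\le2|z-y|$ for $z\in E\cap\Delta$. So Lemma 4.2 applies to
$$u=\log\left|\frac{(w-\varphi(y'))^k}{z-y}\right|,\qquad c=\log2C.$$
On $|z|=1/2$ the function $\hat u$ has an upper bound independent of $y$. By the maximum principle, $|w-\varphi(y')|^k\le C'|y|$ for $w\in X_0$, with $C'$ independent of $y$. Since $A$ is clean, we may let $y\to0$. This gives $w=\varphi(0)$.

*Step 2: over $\Omega$, the set $X$ is the graph of a holomorphic function.*

The fibres over $\Omega$ are nonempty by Proposition 3.2. Let $d(z)=\operatorname{diam}X_z$. This function is upper semicontinuous, and we recall the standard proof that $\log d$ is subharmonic or identically $-\infty$. On a relatively compact coordinate disc in $\Omega$, for a polynomial $P$ in the coordinate, the function
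$$\sigma_P(z)=\max\{\operatorname{Re}(e^{P(z)}w):w\in X_z\}$$
is subharmonic by Lemma 4.2 with $c$ very negative. Therefore so is
$$|e^P|\,d=\sup_{\theta\in\mathbb R}\,(\sigma_{P+i\theta}+\sigma_{P+i\theta+i\pi}).$$
As this holds for every $P$, the assertion follows from Radó's criterion [Ra].

The set $U_0\cap b\Omega$ disconnects $U_0$. By (P2) and (P3) it has positive harmonic measure. By Step 1 and the compactness of $X$, $d$ tends to $0$ at quasi every point of this set. Thus $\log d\circ\pi$ is bounded above and has radial limit $-\infty$ on a set of positive measure. Hence $d\equiv0$.

Write $X_z=\{F(z)\}$. Both $\operatorname{Re}(e^PF)$ and its negative are subharmonic for every $P$. So $F$ and $e^zF$ are harmonic in each coordinate disc. Since $\partial_z\partial_{\bar z}(e^zF)=e^z\partial_{\bar z}F$, the function $F$ is holomorphic.

*Step 3: if $F\to w_0$ along a path in $\Omega$ tending to $\zeta\in b\Omega$, then $w_0=\varphi(\zeta)$.*

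Given $\varepsilon>0$, apply Lemma 4.2 on a small disc about $\zeta$ to
$$u=\log|(w-w_0)(w-\varphi(\zeta))|,\qquad c=\log\varepsilon.$$
By Step 2, $\hat u=c$ on a terminal part of the path. By (P1), $\hat u(\zeta)=c$. Hence $X_\zeta\subset\{w_0,\varphi(\zeta)\}$. Also $w_0\in X_\zeta$, since $X$ is closed.

Suppose that $w_0\ne\varphi(\zeta)$. For a small disc $U\ni\zeta$, the set $X_U$ splits into two relatively closed parts. On the first, $w$ is close to $w_0$. On the second, which contains the part of $\Gamma$ over $U$, $w$ is close to $\varphi(\zeta)$. Apply Lemma 4.2 with $c=0$ to the function equal to $1$ on the first part and $0$ on the second. Then $\hat u$ attains its maximum $1$ at $\zeta$, so $\hat u\equiv1$ on $U$. But $\hat u=0$ on $U\setminus K$, which is nonempty because $A$ is clean. This contradiction completes Step 3.

By Step 3, the radial limits of the bounded function $F\circ\pi$ equal $\varphi\circ\pi^*$ almost everywhere. So $F$ is the integral of $\varphi$ against harmonic measure, and (P3) completes the proof. ∎

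## 5. Chains of complex lines

We first prove an estimate in the spirit of Iversen's theorem on cluster sets. Its important feature is that it needs only one exterior point, however small the complement may be near that point.

**LEMMA 5.1** *Let $\Omega\subset\Delta$ be open and let $G$ be holomorphic on $\Omega$, with $|G|\le R$. Suppose that $\limsup_{z\to\zeta}|G(z)|<\varepsilon$ at quasi every $\zeta\in\Delta\cap b\Omega$. If $x\in\Omega$, $y\notin\overline\Omega$ and $|x|,|y|\le1/2$, then*
$$|G(x)|\le C\bigl(\varepsilon\log^2(2+R/\varepsilon)+R|x-y|\bigr),$$
*where $C$ is an absolute constant.*

**Proof.** Let $\chi$ be smooth, with $\chi=0$ for $|w|\le2$ and $\chi=1$ for $|w|\ge3$. For a large constant $C_0$ the function
$$v(w)=\chi(w)\operatorname{Re}w+C_0(\log^+|w|)^2$$
is subharmonic on $\mathbb C$. It vanishes for $|w|\le1$, and $|v(w)-\operatorname{Re}w|\le C_1\log^2(2+|w|)$.

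Put $G=0$ on $\Delta\setminus\Omega$. The set $S$ of points of $\Delta\cap b\Omega$ at which $\limsup|G|\ge\varepsilon$ is polar and closed in $\Delta$. The bounded functions $u_\pm=\varepsilon v(\pm G/\varepsilon)$ are subharmonic on $\Omega$ and vanish near every other point of $\Delta\setminus S$. By (P2) they extend subharmonically across $S$. Off $S$,
$$|u_\pm\mp\operatorname{Re}G|\le\eta:=C_1\varepsilon\log^2(2+R/\varepsilon).$$

Let $h$ be the Poisson integral of the values of $\operatorname{Re}G$ on $|z|=3/4$. Then $u_\pm\le\pm h+\eta$ inside this circle. Hence $|\operatorname{Re}G-h|\le2\eta$ at $x$ and at $y$. Since $G(y)=0$ and $|h|\le R$, we obtain $|\operatorname{Re}G(x)|\le4\eta+C_2R|x-y|$. The same argument applies to $iG$. ∎

A *chain* consists of distinct complex lines $L_0,\dots,L_n$, $n\ge1$, components $\Omega_i$ of $L_i\cap D$, and points $a_i\in\Omega_{i-1}\cap\Omega_i$ $(1\le i\le n)$, subject to two conditions:

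- $a_i$ lies on none of the lines except $L_{i-1}$ and $L_i$;
- the disc $L_0\cap W$ meets both $\Omega_0$ and $\mathbb C^N\setminus\overline D$.

**PROPOSITION 5.2** *For every chain there are holomorphic functions $F_i$ on $\Omega_i$ such that $|F_i|\le M$ and*
$$F_{i-1}(a_i)=F_i(a_i)\qquad(1\le i\le n).$$
*If $L_i$ is clean, then $F_i$ tends to $\varphi$ at all but finitely many points of $b\Omega_i$.*

**Proof.** We approximate $\Lambda=\bigcup L_i$ by admissible curves.

Choose affine coordinates centred at $a_i$ in which $L_{i-1}$ and $L_i$ are the first two axes. The ideal of $\Lambda$, localized at $a_i$, is minimally generated by $z_1z_2,z_3,\dots,z_N$. Let $H$ consist of $N-1$ generic linear combinations of generators of the ideal of $\Lambda$. By Nakayama's lemma, the components of $H$ generate the localized ideal at every $a_i$. So near $a_i$,
$$H(z)=T_i(z)\,(z_1z_2,z_3,\dots,z_N)^{t},$$
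with $T_i$ an invertible holomorphic matrix. In particular, the set $Z$ of points of $\Lambda$ at which $\operatorname{rank}dH<N-1$ contains no $L_i$, and hence is finite.

The critical values of $H$ lie in a proper algebraic subset of $\mathbb C^{N-1}$. Choose $t$ outside this subset so that the first entry of $T_i(a_i)^{-1}t$ is nonzero for every $i$. Then $\varepsilon t$ is a regular value of $H$ for all small $\varepsilon\ne0$. By Lemma 4.1 there are nonzero $\varepsilon_k\to0$ and vectors $v_k\to0$ such that the curves
$$A_k=H^{-1}(\varepsilon_kt)+v_k$$
are admissible.

Away from $Z$, solve $H=\varepsilon_kt$ by the implicit function theorem in the hyperplanes normal to $L_i$, and add $v_k$. On each relatively compact open subset of $L_i\setminus Z$, this gives for large $k$ holomorphic embeddings $\iota_k$ into $A_k$ which converge uniformly to the identity.

Near $a_i$, write $T_i^{-1}t=(m_2,\dots,m_N)$ and introduce the local coordinates
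$$x_1=z_1,\qquad x_2=z_2/m_2,\qquad x_j=z_j-m_jx_1x_2\quad(j\ge3).$$
In these coordinates $H^{-1}(\varepsilon t)$ is given by $x_1x_2=\varepsilon$, $x_3=\dots=x_N=0$. Fix a small $r>0$. For large $k$, the set $A_k\cap D$ contains the translate by $v_k$ of the annulus
$$x_1x_2=\varepsilon_k,\qquad |x_1|,|x_2|\le r,\qquad x_3=\dots=x_N=0.\tag{5.1}$$
Its two boundary circles lie in the images under $\iota_k$ of fixed compact subsets of $\Omega_{i-1}\setminus Z$ and of $\Omega_i\setminus Z$, respectively.

Each $\Omega_i\setminus Z$ is connected. It follows that there are components $\Omega^k$ of $A_k\cap D$ with the following property: for every $i$ and every compact $C\subset\Omega_i\setminus Z$, the set $\Omega^k$ contains $\iota_k(C)$ and the translated annuli when $k$ is large.

Take a relatively compact domain in $(L_0\cap W)\setminus Z$ which meets both $\Omega_0$ and the complement of $\overline D$. For large $k$ its image under $\iota_k$ serves as $U_0$ in Proposition 4.3. We obtain holomorphic functions $F^k$ on $\Omega^k$. After passing to a subsequence, $F^k\circ\iota_k$ converges locally uniformly on each $\Omega_i\setminus Z$. The limit is bounded by $M$, so it extends to a holomorphic function $F_i$ on $\Omega_i$.

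By Cauchy's theorem, $F^k$ has the same mean value over the two boundary circles of the translated annulus (5.1). In the limit this gives $F_{i-1}(a_i)=F_i(a_i)$.

Finally, let $L_i$ be clean, let $\zeta\in b\Omega_i\setminus Z$ and let $\varepsilon>0$. Choose $s>0$ such that the ball $B(\zeta,2s)$ misses $Z$ and $|\varphi-\varphi(\zeta)|<\varepsilon$ on $bD\cap B(\zeta,2s)$. Apply Lemma 5.1 to $F^k\circ\iota_k-\varphi(\zeta)$ on the part of $\iota_k^{-1}(\Omega^k)$ in the disc $L_i\cap B(\zeta,s)$, and let $k\to\infty$. For $x\in\Omega_i$ and $y\in L_i\setminus\overline D$ within $s/2$ of $\zeta$, we get
$$|F_i(x)-\varphi(\zeta)|\le C\bigl(\varepsilon\log^2(2+2M/\varepsilon)+2M|x-y|/s\bigr).\tag{5.2}$$
Let $x,y\to\zeta$, which is possible since $L_i$ is clean, and then let $\varepsilon\to0$. ∎

## 6. Proofs of Theorems 2.1 and 2.2

**Proof of Theorem 2.1.** The necessity of (1.1) was recalled in Section 1. For sufficiency it is enough to extend each component $\varphi$ of $\Phi$. This component satisfies (3.1), so Sections 4 and 5 apply.

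Let $L$ be a complex line and let $\Omega$ be a component of $L\cap D$. There is a chain ending with $L,\Omega$. To construct it, choose $a_0\in W\setminus\overline D$, $a_1\in W\cap D$, and a polygonal path in $D$ with vertices $a_1,\dots,a_n$, $n\ge2$, ending at any prescribed $a_n\in\Omega$. For $i<n$ let $L_i$ be the complex line through $a_i$ and $a_{i+1}$, and let $L_n=L$. Since $N\ge2$, a small generic displacement of $a_0,\dots,a_{n-1}$ makes this a chain. We can also arrange that $L_0,\dots,L_{n-1}$ miss a given finite set not containing $a_n$, and that $a_1,\dots,a_{n-1}$ miss finitely many given lines.

If $L$ is clean, Proposition 5.2 now gives a holomorphic function on $\Omega$, bounded by $M$, which tends to $\varphi$ at all but finitely many boundary points. Such a function is unique by the extended maximum principle. Doing this for each component defines a function $F_L$ on $L\cap D$.

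We claim that if $L,L'$ are clean, $a\in L$, $b\in L'$ and $b\in B(a,r)\subset D$, then
$$|F_L(a)-F_{L'}(b)|\le2M|a-b|/r.\tag{6.1}$$
If $L=L'$, this is the Schwarz lemma. Otherwise, by continuity, we may assume that $a\notin L'$ and $b\notin L$. Let $L''$ be the line through $a$ and $b$. By the construction above there is a chain whose last three lines are $L,L'',L'$ and whose last two points are $a,b$. By uniqueness, the functions that Proposition 5.2 gives on $L$ and $L'$ agree with $F_L$ and $F_{L'}$. The function on $L''$ is holomorphic and bounded by $M$ on the disc $L''\cap B(a,r)$. It takes the values $F_L(a)$ at $a$ and $F_{L'}(b)$ at $b$. The Schwarz lemma gives (6.1).

By Lemma 4.1, every line is a limit of clean parallel lines. So (6.1) shows that there is a locally Lipschitz function $F$ on $D$ which agrees with $F_L$ on every clean line $L$. By continuity, $F$ is holomorphic on every complex line. Hence it is holomorphic on $D$.

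It remains to find the boundary values of $F$. Let $\zeta\in bD$ and $\varepsilon>0$. Choose $s>0$ with $|\varphi-\varphi(\zeta)|<\varepsilon$ on $bD\cap B(\zeta,2s)$. Let $x\in D$ and $y\notin\overline D$ lie in $B(\zeta,s/4)$.

Suppose first that the line $L$ through $x$ and $y$ is clean. Apply Lemma 5.1 in the disc $L\cap B(x,s)$ to $F-\varphi(\zeta)$, restricted to the component of $L\cap D$ containing $x$. This gives (5.2) with $F$ in place of $F_i$. For general $x,y$ the same inequality follows by translating both points slightly.

Since $D=\operatorname{Int}\overline D$, we may let both $x$ and $y$ tend to $\zeta$. Letting $\varepsilon\to0$ shows that $F(x)\to\varphi(\zeta)$. ∎

**Proof of Theorem 2.2.** If $D=\operatorname{Int}\overline D$, both statements follow from Theorem 2.1. For the converse we adapt Stout's example of a slit disc ([S]; see also [G4]).

Let $D'=\operatorname{Int}\overline D$ and suppose that $a\in D'\setminus D$. Then $a\in bD$, $bD'\subset bD$ and $\overline{D'}\setminus D=bD$. Choose a smooth real function $\varphi$ with compact support in $D'$ and $\varphi(a)=1$. Put $\Phi=(\varphi,0,\dots,0)$.

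If $\Phi+P\ne0$ on $bD$, then by excision its degree on $bD$ equals its degree on $bD'$. On $bD'$ we have $\Phi+P=P$, so this degree is nonnegative. Thus (1.1) holds.

A holomorphic extension of $\varphi|bD$ would be real valued by the maximum principle, hence constant. This is impossible, because $\varphi$ takes the values $0$ and $1$ on $bD$. ∎

## 7. Consequences and remarks

Applying Theorem 2.1 to $(\varphi,0,\dots,0)$ gives a common strengthening of Corollaries 5.1 and 5.2 of [G3].

**COROLLARY 7.1** *Let $D\subset\mathbb C^N$, $N\ge2$, be a bounded domain with $D=\operatorname{Int}\overline D$, and let $\varphi\colon bD\to\mathbb C$ be continuous. Suppose that near some boundary point either $bD$ is a continuous graph or $\varphi$ is Hölder continuous. Then $\varphi$ extends holomorphically through $D$ if and only if (3.1) holds.*

In [G3] it is asked whether polynomial maps in $z,\bar z$ of degree at most $m$ can be tested with holomorphic polynomials of degree at most $m$, and this is proved for balls. On strictly convex domains, degree one suffices for every $\mathcal C^1$ map. No such bound exists in the unit disc [G1, Proposition 4.1].

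**PROPOSITION 7.2** *Let $D\subset\mathbb C^N$, $N\ge2$, be a bounded convex domain whose boundary is of class $\mathcal C^1$ and contains no segment. A $\mathcal C^1$ map $\Phi\colon bD\to\mathbb C^N$ extends holomorphically through $D$ provided that $\deg(\Phi+P)\ge0$ for every complex affine map $P$ with $\Phi+P\ne0$ on $bD$.*

**Proof.** The argument following (3.1) shows that each component $\varphi$ satisfies (3.1) for affine $p_j$. Extend $\varphi$ to a $\mathcal C^1$ function near $bD$. Let $a\in bD$, let $\nu$ be the inner unit normal at $a$, and let $v\neq0$ be a complex tangent vector at $a$. Then
$$\varphi(a+s\nu+\lambda v)=\varphi(a)+\alpha\lambda+\beta\bar\lambda+O(s)+o(|\lambda|).$$

Put $L_s=a+s\nu+\mathbb Cv$ for small $s>0$. On $L_s\cap bD$ we have $\lambda\to0$ uniformly as $s\to0$, because the tangent hyperplane meets $\overline D$ only at $a$. There we also have $s=o(|\lambda|)$, because $bD$ is $\mathcal C^1$.

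Suppose that $\beta\ne0$. Then for small $s$,
$$|\varphi-\varphi(a)-\alpha\lambda-\beta\bar\lambda|<|\beta\bar\lambda|\quad\text{on }L_s\cap bD.$$
Extend $\lambda$ to a complex affine function on $\mathbb C^N$, and choose a complex affine map $H\colon\mathbb C^N\to\mathbb C^{N-1}$ with zero set $L_s$. The map $(\varphi-\varphi(a)-\alpha\lambda,H)$ is homotopic on $bD$, without zeros, to $(\beta\bar\lambda,H)$. The latter has degree $-1$, a contradiction.

So $\varphi$ satisfies the tangential Cauchy–Riemann equations. By Bochner's theorem for $\mathcal C^1$ functions on connected $\mathcal C^1$ boundaries [R], it extends holomorphically through $D$. ∎

One question remains open here: we have not been able to decide whether the assumption "(a) or (b)" can be omitted from Theorem 2.1. It enters the argument only through Step 1 of the proof of Proposition 4.3. In a counterexample, $bD$ would be a continuous graph near none of its points, and $\Phi$ would be Hölder continuous near none of them.
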